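\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\D}{\boldsymbol{\Delta}_{\mathbf{X}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}

\title{Matrix concentration inequalities via a scalar exchangeable pair}
\author{Claude}
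\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the concentration inequalities for matrix Stein pairs due to Mackey, Jordan, Chen, Farrell and Tropp. The argument rests on one observation: a uniformly chosen eigenvalue of the random matrix belongs to a scalar Stein pair with the same scale factor. Their two exponential bounds and their polynomial moment bound then follow, with the original hypotheses and constants, from calculations with real random variables. The spectral theorem is the only input from matrix analysis. The same argument identifies the optimal constant in the moment bound for $1<p<1.5$.
\end{abstract}

\maketitle

\section{Introduction}

A matrix concentration inequality limits how far the spectrum of a centered random matrix can stray from zero. For independent sums, the standard exponential bounds rely on the Golden--Thompson inequality \cite{AW02,Oli10} or on Lieb's concavity theorem \cite{Tro12}. Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT} found a more elementary route, which also accommodates dependence. They carried Chatterjee's scalar theory \cite{Cha07,Cha05}, based on Stein's exchangeable pairs \cite{Ste72}, over to matrices by supplying a matrix counterpart for each step. Later work in this direction \cite{PMT16,HT21,Tro26} likewise proceeds through trace inequalities.

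Our aim is to show that the theorems of \cite{MJCFT} need no such counterparts, because the case of $d\times d$ matrices reduces to the case $d=1$. Given a matrix Stein pair $(\X,\X')$, choose an eigenvector of $\X$ uniformly at random. Then choose an eigenvector of $\X'$ with probability equal to its squared overlap with the first. The two eigenvalues form a scalar Stein pair (Lemma~\ref{lem:reduction}).

From this fact we derive the principal exponential bound of \cite{MJCFT} (Theorem~\ref{thm:bdd}), its refinement (Theorem~\ref{thm:refined}) and the polynomial moment bound (Theorem~\ref{thm:bdg}). The reduction takes the place of the mean value trace inequality, the generalized Klein inequality, the operator Jensen inequality, the convexity of the trace exponential, the Young inequality for matrix entropy and the H\"older inequality for the trace. In addition, both tails in Theorem~\ref{thm:bdd} and all of Theorem~\ref{thm:refined} come from a single differential inequality. The scalar calculations are essentially Chatterjee's. We include them in full, so no proof below depends on a cited result.

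\subsection{Notation and preliminaries}

Write $\mathbb{H}^d$ for the $d\times d$ Hermitian matrices, $\preccurlyeq$ for the semidefinite order, $\|\cdot\|$ for the spectral norm and $\ntr:=d^{-1}\operatorname{tr}$ for the normalized trace. A matrix $\A\in\mathbb{H}^d$ has eigenvalues $\lambda_1(\A)\ge\dots\ge\lambda_d(\A)$ and corresponding orthonormal eigenvectors $\bu_1(\A),\dots,\bu_d(\A)$. We fix a Borel measurable choice of eigenvectors, for instance by applying Gram--Schmidt to the columns of each spectral projector. For a real function $f$ and for $p\ge1$, put
\[
f(\A):=\sum_i f(\lambda_i(\A))\,\bu_i(\A)\bu_i(\A)^*
\qquad\text{and}\qquad
\|\A\|_p^p:=\sum_i|\lambda_i(\A)|^p .
\]

\section{Exchangeable pairs of matrices and of eigenvalues}

In this section, we recall the setting of \cite{MJCFT} and pass from matrices to real numbers. All noncommutativity is dealt with in Section~\ref{sec:reduction}.

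\subsection{Matrix Stein pairs}

Random elements $Z,Z'$ of a Polish space are \emph{exchangeable} when $(Z,Z')$ and $(Z',Z)$ have the same law.

\begin{defn}[Stein pair and conditional variance]
Let $Z,Z'$ be exchangeable, and set $\X:=\boldsymbol{\Psi}(Z)$ and $\X':=\boldsymbol{\Psi}(Z')$ for a measurable map $\boldsymbol{\Psi}$ into $\mathbb{H}^d$. Assume $\E\|\X\|^2<\infty$. We call $(\X,\X')$ a \emph{matrix Stein pair} with \emph{scale factor} $\alpha\in(0,1]$ if
\[
\E[\X-\X'\mid Z]=\alpha\X\quad\text{almost surely.}
\]
Its \emph{conditional variance} is
\[
\D:=\frac1{2\alpha}\E[(\X-\X')^2\mid Z].
\]
A \emph{scalar Stein pair} is the case $d=1$.
\end{defn}

Every Stein pair is centered, since $\alpha\E\X=\E[\X-\X']=\mathbf 0$.

\subsection{Reduction to a scalar pair}\label{sec:reduction}

Let $(\X,\X')$ be a matrix Stein pair. Abbreviate $\bu_i:=\bu_i(\X)$ and $\bu_j':=\bu_j(\X')$, and draw two indices $K,K'\in\{1,\dots,d\}$ according to
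\begin{equation}\label{eq:weights}
\Prob\{K=i,\ K'=j\mid Z,Z'\}=\frac1d\,|\bu_i^*\bu_j'|^2 .
\end{equation}
For each $i$, these numbers sum over $j$ to $1/d$. Thus \eqref{eq:weights} is a probability distribution, and \emph{$K$ is uniform and independent of $(Z,Z')$}. Define
\begin{equation}\label{eq:SV}
S:=\lambda_K(\X),\qquad S':=\lambda_{K'}(\X'),\qquad \bu:=\bu_K,\qquad V:=\bu^*\D\bu .
\end{equation}
This notation remains in force for the rest of the paper.

\begin{lemma}[Reduction to a scalar pair]\label{lem:reduction}
The elements $(Z,K)$ and $(Z',K')$ are exchangeable. With respect to them, $(S,S')$ is a scalar Stein pair with scale factor $\alpha$ and conditional variance $V$:
\begin{equation}\label{eq:scalar-pair}
\E[S-S'\mid Z,K]=\alpha S
\qquad\text{and}\qquad
\E[(S-S')^2\mid Z,K]=2\alpha V .
\end{equation}
Furthermore, for each measurable $f\ge0$ and each convex $\varphi\ge0$,
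\begin{equation}\label{eq:transfer}
\E f(S)=\E\ntr f(\X)
\qquad\text{and}\qquad
\E\varphi(V)\le\E\ntr\varphi(\D).
\end{equation}
\end{lemma}

\begin{proof}
The weight in \eqref{eq:weights} is unchanged when we swap $(Z,i)$ with $(Z',j)$. Since $Z,Z'$ are exchangeable, so are $(Z,K)$ and $(Z',K')$. The variables $S$ and $S'$ are obtained from these two elements by the same function, and $|S|\le\|\X\|$ is square integrable.

Because $\X\bu=S\bu$, expansion in the eigenbasis of $\X'$ gives
\[
(\X-\X')\bu=\sum_j\bigl(S-\lambda_j(\X')\bigr)\,(\bu_j'^{\,*}\bu)\,\bu_j' .
\]
Take the inner product of this vector with $\bu$, and then with itself. For $k=1$ and $k=2$, respectively, we find
\[
\bu^*(\X-\X')^k\bu
=\sum_j\bigl(S-\lambda_j(\X')\bigr)^k\,|\bu^*\bu_j'|^2
=\E[(S-S')^k\mid Z,Z',K].
\]
Now condition on $(Z,K)$. The vector $\bu$ is a function of $(Z,K)$, and $K$ is independent of $(Z,Z')$, so
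\[
\E[(S-S')^k\mid Z,K]=\bu^*\,\E[(\X-\X')^k\mid Z]\,\bu .
\]
The right-hand side equals $\alpha\,\bu^*\X\bu=\alpha S$ for $k=1$ and $2\alpha V$ for $k=2$. This is \eqref{eq:scalar-pair}.

The first relation in \eqref{eq:transfer} holds because $K$ is uniform and independent of $Z$. For the second, note that $V$ is an average of the eigenvalues of $\D$ with weights $|\bu^*\bu_l(\D)|^2$. Hence $\varphi(V)\le\bu^*\varphi(\D)\bu$, and averaging the right-hand side over $K$ produces the normalized trace.
\end{proof}

\begin{rem}[Earlier work]
The weights $|\bu_i^*\bu_j'|^2$ are classical. They appear in the proof of the generalized Klein inequality \cite[Proposition~3]{Pet94}, on which \cite[Lemma~3.4]{MJCFT} is based. They also define the joint spectral distribution of Connes \cite{Con76} and the distributions of Nussbaum and Szko{\l}a \cite{NS09}. Our contribution is to treat them as transition probabilities and to observe that the Stein property survives; we have not found this observation in the literature. A different reduction, with deterministic test vectors, shows that scalar Poincar\'e inequalities imply matrix ones; see \cite{GKS21} and \cite{HT21}, where it is credited to van Handel. In \cite{HT21}, the passage from there to concentration still uses a mean value trace inequality.
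\end{rem}

\subsection{The method of exchangeable pairs for scalars}

The next lemma is the basic step in the proof of \cite[Theorem~1.5]{Cha07}.

\begin{lemma}[Scalar method of exchangeable pairs]\label{lem:ibp}
Let $h:\mathbb{R}\to\mathbb{R}$ and $g:\mathbb{R}\to[0,\infty)$ be continuous functions with
\begin{equation}\label{eq:trapezoid}
\frac{h(a)-h(b)}{a-b}\le\frac{g(a)+g(b)}2\qquad\text{for all $a\ne b$.}
\end{equation}
If $\E|(S-S')h(S)|<\infty$, then
\[
\E[S\,h(S)]\le\E[V g(S)].
\]
\end{lemma}

Condition \eqref{eq:trapezoid} holds whenever $g=h'$ is convex, because the mean of a convex function over an interval is at most the mean of its two endpoint values.

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
Use \eqref{eq:scalar-pair} at the two ends of the following chain, and exchangeability on either side of the inequality:
\begin{align*}
\alpha\E[S\,h(S)]&=\E[(S-S')h(S)]=\tfrac12\E\bigl[(S-S')(h(S)-h(S'))\bigr]\\
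&\le\tfrac14\E\bigl[(S-S')^2(g(S)+g(S'))\bigr]
=\tfrac12\E[(S-S')^2g(S)]=\alpha\E[Vg(S)].\qedhere
\end{align*}
\end{proof}

\section{Exponential moments and the largest eigenvalue}

Both exponential theorems will follow from one estimate. Suppose that $\X$ is almost surely bounded, so that $S$ and $V$ are too. Introduce the cumulant generating function of $S$ and the tilted expectation:
\[
\xi(\theta):=\log\E\e^{\theta S}
\qquad\text{and}\qquad
\E_\theta W:=\frac{\E[W\e^{\theta S}]}{\E\e^{\theta S}} .
\]
The function $\xi$ is convex, with $\xi(0)=0$ and $\xi'(0)=\E S=0$. Consequently,
\begin{equation}\label{eq:sign}
\xi(\theta)\ge0\qquad\text{and}\qquad\E_\theta S=\xi'(\theta)\ge0\qquad\text{for $\theta\ge0$.}
\end{equation}
Here and below, a bound that is undefined because a parameter vanishes is to be read as a limit.

\begin{prop}[Concentration from the tilted variance]\label{prop:main}
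Let $(\X,\X')$ be a matrix Stein pair with $\X$ almost surely bounded. Suppose that $c,v\ge0$ satisfy
\begin{equation}\label{eq:tilted}
\E_\theta V\le c\E_\theta S+v\qquad\text{whenever $\theta>0$ and $c\theta<1$.}
\end{equation}
Then, for $t\ge0$,
\[
\Prob\{\lmax(\X)\ge t\}\le d\cdot\exp\Bigl\{-\int_0^t\frac{s\dd s}{v+cs}\Bigr\}
\le d\cdot\exp\Bigl\{\frac{-t^2}{2v+2ct}\Bigr\}.
\]
Furthermore, $\E\lmax(\X)\le\sqrt{2v\log d}+c\log d$.
\end{prop}

\begin{proof}
We may assume $v>0$, since \eqref{eq:tilted} persists when $v$ increases. Let $\theta>0$ and $c\theta<1$. Lemma~\ref{lem:ibp}, with $h(s)=\e^{\theta s}$ and $g=h'$, yields
\[
\xi'(\theta)=\E_\theta S\le\theta\E_\theta V\le\theta\bigl(c\,\xi'(\theta)+v\bigr).
\]
Solve for $\xi'(\theta)$ and integrate. Since $\E\e^{\theta\lmax(\X)}\le d\cdot\E\e^{\theta S}$ by \eqref{eq:transfer}, we obtain
\begin{equation}\label{eq:mgf}
\log\E\e^{\theta\lmax(\X)}\le\log d+\int_0^\theta\frac{v\eta\dd\eta}{1-c\eta}.
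\end{equation}

For the tail bound, let $t>0$ and take $\theta=t/(v+ct)$. The increasing functions $\eta\mapsto v\eta/(1-c\eta)$ and $s\mapsto s/(v+cs)$ are inverses, so the regions under their graphs tile a rectangle:
\[
\int_0^\theta\frac{v\eta\dd\eta}{1-c\eta}+\int_0^t\frac{s\dd s}{v+cs}=\theta t .
\]
Markov's inequality and \eqref{eq:mgf} now give the first estimate. The second follows from $v+cs\le v+ct$.

For the expectation, take $\theta=1/(c+y)$ with $y>0$. The integral in \eqref{eq:mgf} is at most $v\theta^2/(2-2c\theta)=v\theta/(2y)$. By Jensen's inequality,
\[
\E\lmax(\X)\le\frac1\theta\log\E\e^{\theta\lmax(\X)}\le(c+y)\log d+\frac v{2y}.
\]
The infimum over $y>0$ equals $c\log d+\sqrt{2v\log d}$.
\end{proof}

\section{Exponential concentration under an almost sure variance bound}

We can now prove the principal result of \cite{MJCFT}, which is Theorem~4.1 there.

\begin{thm}[Concentration for bounded random matrices]\label{thm:bdd}
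Let $(\X,\X')$ be a matrix Stein pair in $\mathbb{H}^d$, and let $c,v\ge0$ be constants such that
\begin{equation}\label{eq:hyp}
\D\preccurlyeq c\X+v\Id\quad\text{almost surely.}
\end{equation}
Then every $t\ge0$ satisfies
\begin{align*}
\Prob\{\lmin(\X)\le-t\}&\le d\cdot\exp\Bigl\{\frac{-t^2}{2v}\Bigr\},\\
\Prob\{\lmax(\X)\ge t\}&\le d\cdot\exp\Bigl\{-\frac tc+\frac v{c^2}\log\Bigl(1+\frac{ct}v\Bigr)\Bigr\}
\le d\cdot\exp\Bigl\{\frac{-t^2}{2v+2ct}\Bigr\}.
\end{align*}
Furthermore,
\[
\E\lmin(\X)\ge-\sqrt{2v\log d}
\qquad\text{and}\qquad
\E\lmax(\X)\le\sqrt{2v\log d}+c\log d .
\]
\end{thm}

The scalar antecedent is \cite[Theorem~1.5(ii)]{Cha07}. We illustrate the theorem before proving it in Section~\ref{sec:pf-bdd}.

\subsection{Application: Matrix Hoeffding inequality}

Let $\X=\sum_{k=1}^n\Y_k$ be a sum of independent, centered matrices with $\Y_k^2\preccurlyeq\A_k^2$ for deterministic $\A_k\in\mathbb{H}^d$. Resampling a uniformly chosen summand produces a Stein pair with $\alpha=1/n$ and $\D=\frac12\sum_k(\Y_k^2+\E\Y_k^2)$. So \eqref{eq:hyp} holds with $c=0$ and $v=\frac12\|\sum_k(\A_k^2+\E\Y_k^2)\|$, which is \cite[Corollary~4.2]{MJCFT}.

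In this example, the terms of $S=\sum_k\bu^*\Y_k\bu$ are generally dependent, because $\bu$ is determined by the whole sum. The reduction loses independence, but it keeps the Stein property, and that is all the proof requires.

\subsection{Proof of Theorem~\ref{thm:bdd}}\label{sec:pf-bdd}

Evaluate \eqref{eq:hyp} at the eigenvector $\bu$ to get
\[
V\le cS+v .
\]
By \eqref{eq:scalar-pair} and the conditional Cauchy--Schwarz inequality, $\alpha^2S^2\le2\alpha V\le2\alpha(cS+v)$. Therefore $S$ is almost surely bounded, and so is $\X$, by \eqref{eq:transfer}. Applying $\E_\theta$ to the last display verifies \eqref{eq:tilted}. Proposition~\ref{prop:main} delivers all the bounds on $\lmax(\X)$, since
\[
\int_0^t\frac{s\dd s}{v+cs}=\frac tc-\frac v{c^2}\log\Bigl(1+\frac{ct}v\Bigr).
\]

For the minimum eigenvalue, form $S$ and $V$ from the Stein pair $(-\X,-\X')$, whose conditional variance is again $\D$. Now \eqref{eq:hyp} gives $V\le v-cS$, so $\E_\theta V\le v$ for all $\theta>0$ by \eqref{eq:sign}. Apply Proposition~\ref{prop:main} to $-\X$ with parameters $0$ and $v$. \qed

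\section{Refined exponential concentration}

The second result, \cite[Theorem~5.1]{MJCFT}, asks only for an exponential moment of the conditional variance.

\begin{thm}[Refined concentration for random matrices]\label{thm:refined}
Let $(\X,\X')$ be a matrix Stein pair in $\mathbb{H}^d$ with $\X$ almost surely bounded. For $\psi>0$, put
\[
r(\psi):=\frac1\psi\log\E\ntr\e^{\psi\D}.
\]
Then every $t\ge0$ and $\psi>0$ satisfy
\[
\Prob\{\lmax(\X)\ge t\}\le d\cdot\exp\Bigl\{\frac{-t^2}{2r(\psi)+2t/\sqrt\psi}\Bigr\}.
\]
Furthermore,
\[
\E\lmax(\X)\le\sqrt{2r(\psi)\log d}+\frac{\log d}{\sqrt\psi}.
\]
\end{thm}

The scalar antecedent is \cite[Theorem~3.13]{Cha05}. The proof in \cite[Appendix~A]{MJCFT} develops an entropy for random matrices and solves a second differential inequality. For the scalar pair, the entropy step is one application of Jensen's inequality, and it leads back to Proposition~\ref{prop:main}.

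\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $0<\theta<\sqrt\psi$. Jensen's inequality for $\E_\theta$ gives
\[
\E_\theta[\psi V-\theta S]\le\log\E_\theta\e^{\psi V-\theta S}
=\log\E\e^{\psi V}-\xi(\theta)\le\psi\,r(\psi),
\]
where the last step uses \eqref{eq:transfer} and \eqref{eq:sign}. Since $\E_\theta S\ge0$ and $\theta/\psi<1/\sqrt\psi$, hypothesis \eqref{eq:tilted} holds with $c=1/\sqrt\psi$ and $v=r(\psi)\ge0$. Invoke Proposition~\ref{prop:main}.
\end{proof}

\section{Polynomial moment inequalities}

The last result is the Burkholder--Davis--Gundy (BDG) inequality for Stein pairs.

\begin{thm}[Matrix BDG inequality]\label{thm:bdg}
Set $C_p:=2p-1$ when $p=1$ or $p\ge1.5$, and set $C_p:=2$ when $1<p<1.5$. Every matrix Stein pair with $\E\|\X\|_{2p}^{2p}<\infty$ satisfies
\[
\bigl(\E\|\X\|_{2p}^{2p}\bigr)^{1/(2p)}\le\sqrt{C_p}\cdot\bigl(\E\|\D\|_p^p\bigr)^{1/(2p)} .
\]
\end{thm}

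For $p=1$ and $p\ge1.5$, this is \cite[Theorem~7.1]{MJCFT}, which extends \cite[Theorem~1.5(iii)]{Cha07}. In the remaining range, it improves the constant $\sqrt{4p-2}$ reported in \cite[Remark~7.2]{MJCFT} to $\sqrt2$.

\begin{rem}[Optimality]
The constant $\sqrt2$ cannot be lowered. Let $X,X'$ be independent real variables, each equal to $\pm1$ with probability $\varepsilon/2$ apiece and to $0$ otherwise. They form a Stein pair with $\alpha=1$ and conditional variance $\Delta=(X^2+\varepsilon)/2$. For $p>1$,
\[
\frac{\E|X|^{2p}}{\E\Delta^p}=\frac{2^p\,\varepsilon}{\varepsilon(1+\varepsilon)^p+(1-\varepsilon)\varepsilon^p}\longrightarrow2^p
\qquad\text{as $\varepsilon\downarrow0$.}
\]
In particular, the inequality with constant $\sqrt{2p-1}$ fails when $1<p<1.5$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:bdg}}

Put $q:=2p-2$, and consider $h(s):=s|s|^q$ and $g(s):=C_p|s|^q$, with $g\equiv1$ when $p=1$. If $p=1$ or $p\ge1.5$, then $g=h'$ is convex, so \eqref{eq:trapezoid} holds. If $1<p<1.5$, then $0<q<1$, and \eqref{eq:trapezoid} holds because, for $a>b$,
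\[
(a-b)\bigl(|a|^q+|b|^q\bigr)-\bigl(h(a)-h(b)\bigr)
=|ab|^q\bigl(\sgn(a)|a|^{1-q}-\sgn(b)|b|^{1-q}\bigr)\ge0 .
\]

By \eqref{eq:transfer}, the moment $\E|S|^{2p}$ is finite, and H\"older's inequality gives $\E|(S-S')h(S)|\le2\E|S|^{2p}$. Lemma~\ref{lem:ibp} and a second use of H\"older's inequality yield
\[
\E|S|^{2p}\le C_p\E\bigl[V|S|^{2p-2}\bigr]\le C_p\bigl(\E V^p\bigr)^{1/p}\bigl(\E|S|^{2p}\bigr)^{1-1/p}.
\]
Thus $\E|S|^{2p}\le C_p^{\,p}\E V^p$. Return to matrices through \eqref{eq:transfer}:
\[
\E\|\X\|_{2p}^{2p}=d\cdot\E|S|^{2p}\le C_p^{\,p}\,d\cdot\E V^p\le C_p^{\,p}\E\|\D\|_p^p .
\]
Taking the $(2p)$th root finishes the proof. \qed

\end{document}
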